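\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\ts}[1]{\widetilde{#1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}

\title{\bf Bounding the central charge in consistent truncations:\\ the full moduli space of ${\rm AdS}_3\times S^3\times S^3\times S^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the full moduli space of the ${\rm AdS}_3\times S^3\times S^3\times S^1$ vacuum within the 3-dimensional ${\cal N}=16$ truncation of IIB supergravity, keeping all 128 scalars. The main tool is a global inequality for the scalar potential. It shows that every vacuum without R-R flux has central charge at most that of the ${\cal N}=(4,4)$ vacuum, with equality exactly for deformations by commuting worldsheet currents. We then prove that no branch with R-R flux is attached to these vacua. The moduli space is therefore a 9-dimensional orbifold, and the larger parameter counts in the literature are redundant. We also obtain a necessary and sufficient condition for perturbative stability, valid at all Kaluza-Klein levels on the whole moduli space. It yields a non-compact 9-dimensional region of stable, generically non-supersymmetric vacua. The bound and the completeness proof apply to ${\rm AdS}_3\times S^3\times T^4$ as well.
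\end{abstract}

\tableofcontents

\section{Introduction}

A consistent truncation turns the search for AdS vacua of string theory into the search for critical points of a potential with finitely many variables. Continuous families of critical points are of special interest, because they describe conformal manifolds of the dual CFT at large $N$. Constructing such a family is usually much easier than showing that it is complete. This is especially so when most of the family breaks supersymmetry, so that no first-order equations are available.

Eloy, Galli and Malek \cite{EGM} used $E_{8(8)}$ Exceptional Field Theory (ExFT) to truncate IIB supergravity on $S^3\times S^3\times S^1$ to the ${\cal N}=16$ gauged supergravity of \cite{HS}. They found an 11-parameter family of AdS$_3$ vacua through the ${\cal N}=(4,4)$ point and showed that a 5-parameter subfamily is perturbatively stable. They left open the determination of the full moduli space and of its stability. Eloy and Larios \cite{EL2} then constructed families with 17 parameters for $S^3\times S^3\times S^1$ and $S^3\times T^4$, identified them as worldsheet current-current deformations, and studied the spectrum and stability of several subfamilies, extending \cite{EL1}. Flat directions in a five-scalar sector of the $S^3\times T^4$ theory were explored with machine learning in \cite{DEL}, and a one-parameter deformation was realised as a gauged WZW model in \cite{EG}. To our knowledge, the completeness of these families has not been established.

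The worldsheet suggests an answer. Bilinears in commuting currents are exactly marginal and generate an $\OO(r,r)$ orbit of CFTs \cite{CS,HassanSen,GK,FR}. For compact groups, conformal perturbation theory shows that a fixed bilinear can be exactly marginal only if its currents commute \cite{CS}. However, this does not exclude branches that leave the orbit at a finite distance from the origin, and it says nothing about R-R fields. Both gaps matter here, since charged NS-NS scalars and R-R scalars become massless on hypersurfaces of the orbit.

Here we will close both gaps. We first prove a global statement: among all vacua of the truncation without R-R flux, whether connected to the origin or not, the ${\cal N}=(4,4)$ vacuum has the largest central charge, and this value is attained only by the commuting deformations. The proof rests on a vector field on the scalar manifold along which the potential obeys a differential inequality, and it works for any compact group. The same vector field controls the R-R scalars near these vacua. We conclude that the moduli space of the full theory, modulo gauge transformations, is
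\begin{equation}\label{eq:main}
\left(\frac{\OO(3,3)}{\OO(3)\times\OO(3)}\right)\Big/\,\mathbb{Z}_2^4\,.
\end{equation}
The vacua in \eqref{eq:main} are of the kind constructed in \cite{EGM,EL2}. What is new is that there are no others. Finally, we find the exact region of \eqref{eq:main} in which all Kaluza-Klein modes obey the Breitenlohner-Freedman (BF) bound.

We review the truncation in section \ref{s:review} and bring its potential to an $\SO(7,7)$-covariant form in section \ref{s:potential}. The central charge bound is proved in section \ref{s:bound}. We determine the moduli space in section \ref{s:moduli} and its stable region in section \ref{s:KK}, and conclude in section \ref{s:concl}. Appendix \ref{app:ineq} proves the elementary inequality behind the bound, and appendix \ref{app:RR} diagonalises the R-R mass operator.

\section{Review of the $S^3\times S^3\times S^1$ truncation}\label{s:review}

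We follow the conventions of \cite{EGM} for the undeformed solution. The spheres have radii $\alpha$ and $1$, the circle has unit length, and $\ell_{\rm AdS}^2=\alpha^2/(1+\alpha^2)$. It is convenient to define
\begin{equation}
a_1=\frac{1}{1+\alpha^2}\,,\qquad a_2=\frac{\alpha^2}{1+\alpha^2}\,,\qquad a_1+a_2=1\,.
\end{equation}
If $k=\ell_{\rm AdS}^2/\alpha'$ is the level of AdS$_3$, the spheres carry $k_i=k/a_i$ units of NS-NS flux.

The gauging is simplest in the decomposition $E_{8(8)}\to\SO(7,7)\times\mathbb{R}^+$,
\begin{equation}\label{eq:grading}
\mathbf{248}\to\mathbf{14}_{-2}\oplus\mathbf{64}'_{-1}\oplus(\mathbf{91}\oplus\mathbf{1})_0\oplus\mathbf{64}_1\oplus\mathbf{14}_2\,.
\end{equation}
The embedding tensor $X$ has two components, given in eqs.~(2.39) and (2.40) of \cite{EL2}. One is a singlet of grade 4, which is the 7-form flux. The other is a three-form $f^{ABC}$ in the $\mathbf{364}$, of grade 2. It contains the structure constants of
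\begin{equation}
\mathfrak{g}_\rL\oplus\mathfrak{g}_\rR\,,\qquad \mathfrak{g}_\rL\simeq\mathfrak{g}_\rR\simeq\mathfrak{su}(2)\oplus\mathfrak{su}(2)\oplus\mathfrak{u}(1)\,,
\end{equation}
on which the $\SO(7,7)$ metric is $\eta={\rm diag}(1_7,-1_7)$. We label the four $\mathfrak{su}(2)$ factors by $\beta$ and choose orthonormal bases such that
\begin{equation}\label{eq:f}
f=\sum_\beta f_\beta\; e^1_\beta\wedge e^2_\beta\wedge e^3_\beta\,,\qquad f_\beta=(\sqrt{a_1},\sqrt{a_2}\,;\sqrt{a_1},\sqrt{a_2})\,.
\end{equation}
Setting $a_1=0$ gives the truncation on $S^3\times T^4$.

In the parametrisation adapted to \eqref{eq:grading}, the 128 scalars are
\begin{equation}
M\in\frac{\OO(7,7)}{\OO(7)\times\OO(7)}\,,\qquad \sigma\in\mathbb{R}\,,\qquad C\in\mathbf{64}\,,\qquad b\in\mathbf{14}\,.
\end{equation}
The spinor $C$ contains the R-R scalars. Their field strength is
\begin{equation}\label{eq:D}
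F=DC\,,\qquad D=\frac12\sum_\beta f_\beta\,\Gamma(e^1_\beta)\,\Gamma(e^2_\beta)\,\Gamma(e^3_\beta)\,,\qquad \Gamma(v)^2=\eta(v,v)\,,
\end{equation}
as in type II double field theory \cite{HKZ,GMNP}. The gauge group consists of $\SO(3)^4$ and a nilpotent part, which shifts all of $b$ and shifts $C$ by the 32-dimensional kernel of $D$ \cite{HS,EL2}. At the ${\cal N}=(4,4)$ vacuum, the remaining R-R scalars form two sets of 16, with $m^2\ell_{\rm AdS}^2=-1$ and $3$ \cite{HS}.

\section{Deriving the vacuum equations}\label{s:potential}

The two chiral spinor representations of ${\rm Spin}(7,7)$ are dual to each other. We write $\langle C,F\rangle$ for their pairing, with respect to which $D$ is symmetric. The matrix $M$ defines a positive norm $|F|_M^2=\langle S_MF,F\rangle$ on spinors, where $S_M$ is an isometry from one chirality to the other.

The potential of \cite{EGM} is quadratic in $X$, with indices contracted by the $E_{8(8)}$ scalar matrix or by the Cartan-Killing metric. Dressing $X$ with the scalars $C$ and $b$ produces components of grades 2, 3 and 4. By $\SO(7,7)$ covariance, these are $f$, a multiple of $DC$, and the singlet shifted by a multiple of $\langle C,DC\rangle$. The scalars $b$ drop out because $\mathbf{14}\otimes\mathbf{364}$ contains no singlet.

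Both indices of the dressed tensor have non-negative grade, while the Cartan-Killing metric pairs opposite grades. Hence the terms with two Cartan-Killing metrics vanish, and the term with one involves only $f$. The remaining term is a positive norm that does not mix different grades. Placing the ${\cal N}=(4,4)$ vacuum at the origin, with potential $V_0<0$, we obtain
\begin{equation}\label{eq:Vc}
\frac{V}{|V_0|}=-2e^{2\sigma}\,\cR(M)+c_1\,e^{3\sigma}|DC|_M^2+e^{4\sigma}\big(1-c_2\langle C,DC\rangle\big)^2\,,
\end{equation}
with constants $c_1\geq0$ and $c_2$. The first term is the standard NS-NS potential, see \cite{GMNP} or eq.~(2.12) of \cite{EL2}:
\begin{equation}\label{eq:R}
\cR(M)=-\frac1{24}\,f^{ABC}f^{DEF}\big(M_{AD}M_{BE}M_{CF}-3\,M_{AD}\,\eta_{BE}\,\eta_{CF}\big)\,,\qquad \cR(1)=1\,.
\end{equation}

The constants follow from the spectrum at the origin. There, the non-zero eigenvalues of $DS_M$ are $x=\pm1$, each with multiplicity 16 (appendix \ref{app:RR}). The R-R masses squared are then proportional to $c_1x^2-2c_2x$. Their ratio is $-1:3$, which requires $|c_2|=c_1\neq0$. We absorb the sign of $c_2$ into the pairing and rescale $C$ to find
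\begin{equation}\label{eq:V}
\frac{V}{|V_0|}=-2e^{2\sigma}\,\cR(M)+e^{3\sigma}|F|_M^2+e^{4\sigma}(1-Q)^2\,,\qquad Q=\langle C,F\rangle\,.
\end{equation}

Varying $M$ and $C$ gives
\begin{align}
\delta\cR&=\tfrac12\,e^{\sigma}\,\delta|F|_M^2\,,\label{eq:eomM}\\
DS_MF&=x\,F\,,\qquad x=2e^\sigma(1-Q)\,,\label{eq:eomC}
\end{align}
where $F$ is held fixed in \eqref{eq:eomM}. Pairing \eqref{eq:eomC} with $C$ yields $|F|_M^2=2e^\sigma Q(1-Q)$. Thus either $F=0$ and $Q=0$, or $0<Q<1$. The $\sigma$ equation now becomes
\begin{equation}\label{eq:eoms}
\cR=e^{2\sigma}(1-Q)\left(1+\tfrac12Q\right)>0\,,
\end{equation}
and the value of the potential is
\begin{equation}\label{eq:value}
\frac{V}{V_0}=e^{4\sigma}(1-Q)=\frac{\cR^2}{1-\frac34Q^2-\frac14Q^3}\,.
\end{equation}
Every vacuum is therefore AdS$_3$. Its Brown-Henneaux central charge is $c=c_0\sqrt{V_0/V}$, where $c_0$ is the value at the origin, so that
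\begin{equation}\label{eq:cR}
c\leq\frac{c_0}{\cR}\,,\qquad\text{with equality if and only if }F=0\,.
\end{equation}

\section{Bounding the central charge}\label{s:bound}

\subsection{An inequality for the potential}

Write $M=e^\tau$, where $\tau$ is symmetric and anticommutes with $\eta$. By the singular value decomposition, there are orthonormal bases $e_i$ of $\mathfrak{g}_\rL$ and $\bar e_i$ of $\mathfrak{g}_\rR$ such that
\begin{equation}\label{eq:svd}
M=\bigoplus_{i=1}^7\begin{pmatrix}\cosh T_i&\sinh T_i\\ \sinh T_i&\cosh T_i\end{pmatrix},\qquad T_i\geq0\,,
\end{equation}
where the $i$-th block acts on $(e_i,\bar e_i)$. These bases need not respect the simple factors. Nevertheless, $f$ has no mixed left-right components, so it is described by two totally antisymmetric tensors $f_{ijk}$ and $\bar f_{ijk}$. Inserting \eqref{eq:svd} into \eqref{eq:R} and using $\sum_{i,j,k}(f_{ijk}^2+\bar f_{ijk}^2)=12$, we find
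\begin{equation}\label{eq:triples}
1-\cR=\frac18\sum_{i<j<k}\Big[(f_{ijk}+\bar f_{ijk})^2\,w_+(T_i,T_j,T_k)+(f_{ijk}-\bar f_{ijk})^2\,w_-(T_i,T_j,T_k)\Big]\,,
\end{equation}
where
\begin{equation}\label{eq:w}
w_\pm(T_1,T_2,T_3)=\prod_{i=1}^3\cosh T_i-\sum_{i=1}^3\cosh T_i+2\pm\prod_{i=1}^3\sinh T_i\,.
\end{equation}
Both functions vanish if at most one argument is non-zero.

The function $w_-$ takes both signs, so \eqref{eq:triples} does not bound $\cR$ by itself. The key step is to compare $w_\pm$ with its derivative along the vector field
\begin{equation}\label{eq:Y}
Y=\sum_i\varphi(T_i)\frac{\partial}{\partial T_i}\,,\qquad \varphi(T)=\frac{\lambda\,(2+|\lambda|)}{3}\,,\qquad \lambda=\tanh\frac T2\,,
\end{equation}
with the bases held fixed. In matrix form, $YM=M\varphi(\tau)$. Hence $Y$ is a continuous vector field on the whole coset space, independent of the choice of bases and invariant under $\SO(3)^4$.

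In appendix \ref{app:ineq} we prove that, for all $T_1,T_2,T_3\geq0$,
\begin{equation}\label{eq:ineq}
Yw_\pm\geq w_\pm\,.
\end{equation}
Equality holds in only two cases:
\begin{itemize}
\item[(i)] at most one $T_i$ is non-zero, in which case $w_\pm=0$;
\item[(ii)] the sign is $-$ and $T_1=T_2=T_3>0$, in which case $w_-<0$.
\end{itemize}
The coefficients in \eqref{eq:triples} are non-negative and constant along $Y$. Therefore, at every point of the coset space,
\begin{equation}\label{eq:key}
\boxed{\;\cR-1\;\geq\;Y\cR\;}
\end{equation}

\subsection{Vacua without R-R flux}\label{s:NSNS}

If $F=0$, eq.~\eqref{eq:eomM} gives $Y\cR=0$. Then \eqref{eq:key} implies $\cR\geq1$, and \eqref{eq:cR} implies $c\leq c_0$.

Suppose that $c=c_0$. Then $\cR=1$ and \eqref{eq:key} is saturated, so each term of \eqref{eq:triples} with non-zero coefficient falls under case (i) or (ii). All these terms are non-positive and their sum is zero. This excludes case (ii). It follows that
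\begin{equation}
T_j>0\ \text{ and }\ T_k>0\quad\Longrightarrow\quad f_{ijk}=\bar f_{ijk}=0\ \text{ for all }i\,.
\end{equation}
In other words, the $e_j$ with $T_j>0$ commute with each other, and so do the corresponding $\bar e_j$. An $\SO(3)^4$ transformation moves them into the standard Cartan subalgebras $\mathfrak{t}_\rL$ and $\mathfrak{t}_\rR$, spanned by the $e^3_\beta$ and the $\mathfrak{u}(1)$ generators. We will say that $M$ is of \emph{Cartan type} if $\tau$ is supported on $\mathfrak{t}_\rL\oplus\mathfrak{t}_\rR$. These matrices form the submanifold $\OO(3,3)/(\OO(3)\times\OO(3))$.

Conversely, every term of \eqref{eq:triples} vanishes for $M$ of Cartan type, so $\cR=1$ on this submanifold. The submanifold is also the fixed set of the maximal torus of $\SO(3)^4$. The gradient of $\cR$ at a fixed point is invariant under the torus and thus tangent to the submanifold, where it must vanish. Hence every $M$ of Cartan type gives a vacuum with $\sigma=0$ and $F=0$. We have shown:

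\begin{quote}\itshape
Every vacuum with $F=0$ has $c\leq c_0$. Equality holds if and only if $M$ is gauge equivalent to a matrix of Cartan type.
\end{quote}

The argument did not use the explicit form \eqref{eq:f}, and it applies to any compact Lie algebra. For a general compact group, $\cR$ is the generalised scalar curvature \cite{SV}, which gives the order $1/k$ term in the $C$-function of current-current deformations \cite{SSS}. At this order, no fixed point of such a deformation has a larger central charge than the WZW model, and only the commuting deformations have the same one.

\section{Moduli of ${\rm AdS}_3\times S^3\times S^3\times S^1$}\label{s:moduli}

Let $\fM$ be the set of vacua just found. It consists of all points with $\sigma=0$, $DC=0$, arbitrary $b$, and $M$ in the $\SO(3)^4$ orbit of a matrix of Cartan type. This set is connected. It is also closed, because $\SO(3)^4$ is compact. It remains to decide whether branches with $F\neq0$ are attached to it.

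\subsection{Adding R-R flux}

Combining \eqref{eq:eomM} with \eqref{eq:key}, every vacuum satisfies
\begin{equation}\label{eq:RRbound}
\cR\geq1+\tfrac12\,e^\sigma\,Y|F|_M^2\,.
\end{equation}
We thus need the sign of $Y|F|_M^2$. Appendix \ref{app:RR} shows that if $M$ is of Cartan type and $DS_MF=xF$ with $x\neq0$, then
\begin{equation}\label{eq:YF}
Y|F|_M^2\geq\frac16\left(1-\frac1{x^2}\right)|F|_M^2\,.
\end{equation}

Consider a sequence of vacua with $F_n\neq0$ that converges to a point of $\fM$. After a fixed gauge transformation, the limit $M$ is of Cartan type. Since $\sigma_n\to0$ and $Q_n\to0$, eq.~\eqref{eq:eomC} gives $x_n\to2$. Along a subsequence, $F_n/|F_n|_{M_n}$ converges to a unit spinor $\hat F$ with $DS_M\hat F=2\hat F$. By \eqref{eq:YF}, we have $Y|\hat F|_M^2\geq1/8$. As $Y$ is continuous, $Y|F_n|_{M_n}^2>0$ for large $n$ in this subsequence. Eqs.~\eqref{eq:RRbound} and \eqref{eq:cR} then give $c_n<c_0$.

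Therefore, no sequence of vacua with $F\neq0$ and $c=c_0$ can converge to a point of $\fM$. Together with section \ref{s:NSNS}, this shows that each point of $\fM$ has a neighbourhood in which all vacua with $V=V_0$ belong to $\fM$.

\subsection{The moduli space}

The potential is real analytic. By the {\L}ojasiewicz inequality \cite{Loj}, near any point $p$ there are constants $K>0$ and $0<\theta<1$ such that $|V-V(p)|^\theta\leq K|\nabla V|$. Hence all vacua sufficiently close to a point of $\fM$ have $V=V_0$, and so belong to $\fM$. Thus $\fM$ is connected, closed and open in the set of vacua.

On $\fM$, the fields $b$ and $C$ can be gauged away. Two subsets of a Cartan subalgebra that are conjugate under a compact connected group are conjugate, element by element, under its Weyl group. Two matrices of Cartan type are therefore gauge equivalent precisely when they are related by the Weyl group $\mathbb{Z}_2^4$ of $\SO(3)^4$. We arrive at our main result:

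\begin{quote}\itshape
In the space of all 128 scalars, $\fM$ is the connected component of the set of vacua that contains the ${\cal N}=(4,4)$ point. Modulo gauge transformations, it is the 9-dimensional orbifold \eqref{eq:main}.
\end{quote}

In particular, the eleven parameters of \cite{EGM} are not independent, and at most nine of the parameters of \cite{EL2} are independent for $S^3\times S^3\times S^1$.

All steps remain valid for $a_1=0$, where $\mathfrak{t}_\rL$ and $\mathfrak{t}_\rR$ are 5-dimensional. The moduli space of the $S^3\times T^4$ truncation is thus $\OO(5,5)/(\OO(5)\times\OO(5))$ modulo $\mathbb{Z}_2^2$, before dividing by global symmetries. It must contain the flat directions found in \cite{EL1,DEL}.

\subsection{Vacua outside the moduli space}

The theory does have other vacua, and two examples illustrate the bound. For the first, take $\alpha>1$. Couple the left $\mathfrak{su}(2)$ of the first sphere to the right $\mathfrak{su}(2)$ of the second, with $T_1=T_2=T_3=T$ and $f_{123}\bar f_{123}=-\sqrt{a_1a_2}$. Then
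\begin{equation}
1-\cR=\tfrac14\left[\cosh^3T-3\cosh T+2-2\sqrt{a_1a_2}\,\sinh^3T\right].
\end{equation}
This is stationary at $\tanh T=2\sqrt{a_1a_2}$. The only other singlet of the unbroken $\SO(3)^3$ in $M$ is the radius of the circle, on which $\cR$ does not depend. We thus have a vacuum, with
\begin{equation}
\frac{c_0}{c}=\frac{a_2^2}{a_2-a_1}=k\left(\frac1{k_1-k_2}+\frac1{k_2}\right)>1\,.
\end{equation}
This is the value for spheres with fluxes $k_1-k_2$ and $k_2$, as expected from the worldsheet fixed point of \cite{GS}.

For the second example, take $M=1$. The $x=1$ eigenspace of $DS_M$ transforms as $(\mathbf2,\mathbf2,\mathbf2,\mathbf2)$. Choose $F$ in it to be invariant under the diagonal left $\SO(3)$ and the diagonal right $\SO(3)$. Again the only singlet in $M$ is the radius. Neither $\cR$ nor $x$ depends on it, so \eqref{eq:eomM} holds by \eqref{eq:HF}. Eqs.~\eqref{eq:eomC} and \eqref{eq:eoms} give $Q=2/3$ and $e^\sigma=3/2$. This vacuum has R-R flux and $V=\frac{27}{16}V_0$.

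\section{Kaluza-Klein spectrum and stability}\label{s:KK}

\subsection{The spectrum}

Because the vacua in $\fM$ are purely NS-NS, their spectrum follows from the worldsheet. The generalised frame of the truncation consists of the left and right currents $J$ of the ${\rm SU}(2)\times{\rm SU}(2)\times{\rm U}(1)$ WZW model. The internal Hamiltonian on the uplifted background is therefore $\frac12\oint J^TMJ$ \cite{Klimcik}. For $M$ of Cartan type, this differs from the undeformed one only in the free bosons of the Cartan torus. The effect is known exactly \cite{HassanSen,GK,FR}: their charge vector is boosted, $P\to M^{1/2}P$, and all other quantum numbers are unchanged. In the superstring, $P$ is the total charge, including that of the worldsheet fermions.

The supergravity modes are built on ground states with spins $\ell,\ts\ell\in\frac12\mathbb{Z}_{\geq0}$ on the two spheres, momentum $n$ on the circle, and ${\rm SL}(2,\mathbb{R})$ spin $j$ \cite{EGGL}. On each side of the string, a polarisation shifts the conformal weight to $h=j+\delta$ and the integer-normalised Cartan charges to
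\begin{equation}
(q,\ts q\,)=(2\mu,2\ts\mu)+\omega\,,\qquad |\mu|\leq\ell\,,\quad|\ts\mu|\leq\ts\ell\,.
\end{equation}
Here $\mu$ and $\ts\mu$ are the magnetic quantum numbers of the ground state. The polarisations are
\begin{equation}\label{eq:pol}
\begin{aligned}
\text{NS}:&\quad \delta=0,\pm1\,,\ \ \omega=0\,;\qquad\text{or}\qquad\delta=0\,,\ \ \omega=(\pm2,0),\,(0,\pm2)\,,\\
\text{R}:&\quad \delta=\pm\tfrac12\,,\ \ \omega=(\pm1,\pm1)\,.
\end{aligned}
\end{equation}
We define
\begin{equation}
P=(\bq_\rL,s\,;\bq_\rR,s)\,,\qquad \bq_{\rL,\rR}=(\sqrt{a_1}\,q_{\rL,\rR},\sqrt{a_2}\,\ts q_{\rL,\rR})\,,\qquad s=2\pi n\,\ell_{\rm AdS}\,.
\end{equation}
The free bosons contribute $|P_\rL|^2/4k$ to $L_0$, and the boost preserves $|P_\rL|^2-|P_\rR|^2$. The deformation thus shifts both $L_0$ and $\bar L_0$ by $P^T(M-1)P/8k$. The mass-shell condition becomes
\begin{equation}\label{eq:shell}
(2j-1)^2=1+\cC+s^2+\tfrac12P^T(M-1)P\,,\qquad \cC=4a_1\ell(\ell+1)+4a_2\ts\ell(\ts\ell+1)\,.
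\end{equation}

There are coordinates on the moduli space that simplify this formula. The parabolic subgroup of $\OO(3,3)$ that fixes the null line through $(0,0,1;0,0,1)$ acts transitively on the coset. Its Levi factor is $\OO(2,2)\times\mathbb{R}^*$, and its unipotent radical $\mathbb{R}^4$ shifts $s$ by a linear function of $\bq=(\bq_\rL;\bq_\rR)$. We can therefore write
\begin{equation}
P^TMP=\bq^T\sm\,\bq+2s'^2\,,\qquad s'=e^{-\psi}(s+\chi\cdot\bq)\,,
\end{equation}
with $\sm\in\OO(2,2)/(\OO(2)\times\OO(2))$, $\chi\in\mathbb{R}^4$ and $\psi\in\mathbb{R}$. Up to a linear redefinition, $\chi$ and $\psi$ are the flat deformations and the radius of \cite{EGM}. The matrix $\sm$ contains their parameters $\Omega$ and $\ts\Omega$, which boost the charges of each sphere separately, and two further moduli that mix the spheres. In these coordinates,
\begin{equation}\label{eq:Phi}
\Phi\equiv(2j-1)^2=1+\cC+s'^2+\tfrac12\,\bq^T(\sm-1)\,\bq\,.
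\end{equation}

This formula passes three checks. For $\sm=1$ it is the spectrum of \cite{EGM}. For the R-R scalars with $\ell=\ts\ell=n=0$, it gives $\Phi=x^2$, with $x$ as in appendix \ref{app:RR}. Their dimensions $1+|x|\pm1$ then agree with the masses $m^2\ell_{\rm AdS}^2=x(x-2)$ that follow from \eqref{eq:V}. Finally, the shift computed with ExFT for $S^3\times T^4$ in eq.~(49) of \cite{EL1} has the form of the last term in \eqref{eq:shell}.

\subsection{The stable region}

A vacuum is perturbatively stable if $\Phi\geq0$ for all modes, so that all conformal dimensions are real. Let $\bq'=\sm^{1/2}\bq$ and $E_{\rL,\rR}=|\bq_{\rL,\rR}|^2-\cC$. Since the boost preserves $|\bq_\rL|^2-|\bq_\rR|^2$, we can write $\Phi$ in two ways:
\begin{equation}\label{eq:two}
\Phi=1-E_\rL+s'^2+|\bq'_\rL|^2=1-E_\rR+s'^2+|\bq'_\rR|^2\,.
\end{equation}
If $|q|\leq2\ell+1$ and $|\ts q\,|\leq2\ts\ell+1$ on one side, then $E\leq a_1+a_2=1$ on that side, and $\Phi\geq0$. By \eqref{eq:pol}, an instability thus requires
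\begin{equation}\label{eq:extremal}
(q,\ts q\,)=\big(\pm(2\ell+2),\,2\ts\mu\big)\qquad\text{or}\qquad(q,\ts q\,)=\big(2\mu,\,\pm(2\ts\ell+2)\big)
\end{equation}
on each of the two sides.

Conversely, all such charges occur in the physical spectrum. The state $\psi^+_{-1/2}|\ell,\ell\rangle$ is a superconformal primary of positive norm, because $J^+_0|\ell,\ell\rangle=0$, and likewise for the lowest weight and for the other sphere. The resulting modes are scalars with $h=\bar h=j$ and $m^2\ell_{\rm AdS}^2=\Phi-1$. Therefore:

\begin{quote}\itshape
A vacuum in $\fM$ is perturbatively stable in IIB supergravity if and only if \eqref{eq:Phi} is non-negative for all $\ell$, $\ts\ell$, $n$ and all left and right charges of the form \eqref{eq:extremal}.
\end{quote}

At any given vacuum this is a finite test. Let $T$ be the largest eigenvalue of $\log\sm$, and let $a=\max(a_1,a_2)\geq\frac12$. On each side, let $i$ label the sphere with the extremal charge in \eqref{eq:extremal}, and let $N\geq1$ be its spin plus one. Then
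\begin{equation}\label{eq:EN}
E\leq4a_iN\,,\qquad|\bq_{\rm side}|^2\geq4a_iN^2\,.
\end{equation}
Averaging the two expressions in \eqref{eq:two} and using $\sm\geq e^{-T}$ gives
\begin{equation}\label{eq:avg}
\Phi\geq s'^2+\frac12\sum_{\rL,\rR}\Big(1-E+e^{-T}|\bq_{\rm side}|^2\Big)\geq1+s'^2-\sqrt{2a}\,|\bq|+\tfrac12e^{-T}|\bq|^2\,.
\end{equation}
Only modes with $|\bq|<2\sqrt{2a}\,e^T$ and bounded $s'$ can be tachyonic. At fixed $\bq$ and $s'$, the value of $\Phi$ grows with $\cC$, so finitely many modes remain to be checked.

The first inequality in \eqref{eq:avg} also gives an explicit stable region. By \eqref{eq:EN}, each bracket is at least $1-4a_iN+4a_iN^2e^{-T}$. Moreover,
\begin{equation}
\frac1N-\frac1{4a_iN^2}\leq\frac1N-\frac1{4aN^2}\leq1-\frac1{4a}\qquad\text{for }N\geq1\,,\quad a\geq\tfrac12\,.
\end{equation}
Hence the vacuum is stable, for all values of $\chi$ and $\psi$, whenever
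\begin{equation}\label{eq:tube}
e^{T}\leq\frac{4a}{4a-1}\,.
\end{equation}
This is a non-compact 9-dimensional region around the 5-parameter stable family of \cite{EGM}, which sits at $T=0$.

Generic points of this region break all supersymmetry. Indeed, a gravitino with $(h,\bar h)=(\frac32,0)$ needs $j=1$ and $\delta_\rR=-1$, for which $E_\rR\leq0$. Eq.~\eqref{eq:two} then forces $\ell=\ts\ell=0$ and $s'=\bq'_\rR=0$. These are three conditions on the moduli, and the same holds for the opposite chirality.

The constant in \eqref{eq:tube} is optimal. To see this, keep only $\Omega$ and $\ts\Omega$ in $\sm$ and set $\chi=0$. The two spheres then contribute separately to \eqref{eq:Phi}. Applying the argument of \eqref{eq:two} to a single sphere shows that its contribution is non-negative unless it carries the extremal charge on both sides. In that case, the smallest contribution of the first sphere is $4a_1(N^2e^{-|\Omega|}-N)$. The exact stable region in this plane is therefore
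\begin{equation}\label{eq:rect}
e^{-|\Omega|}\geq\max_N\left(\frac1N-\frac1{4a_1N^2}\right),\qquad e^{-|\ts\Omega|}\geq\max_N\left(\frac1N-\frac1{4a_2N^2}\right),
\end{equation}
with $N\in\{1,\frac32,2,\dots\}$. For the smaller sphere the maximum is at $N=1$, which reproduces \eqref{eq:tube}. As $a\to1$, we recover the threshold $4/3$ found for $S^3\times T^4$ in \cite{EL1}.

The larger sphere behaves differently. For $\alpha\geq\sqrt3$, the $N=1$ condition on $\Omega$ is empty, so the 3-dimensional theory is stable along the whole $\Omega$ axis. In 10 dimensions a tachyon still appears, at spin $\ell\approx(\alpha^2-1)/2$, which can be arbitrarily large. An instability of this kind, invisible in the truncation, was found for an AdS$_4$ vacuum in \cite{MNS}.

\section{Conclusions}\label{s:concl}

We determined the moduli space of ${\rm AdS}_3\times S^3\times S^3\times S^1$ in ${\cal N}=16$ gauged supergravity, together with its perturbatively stable region in IIB supergravity. This answers the first question raised in the conclusions of \cite{EGM}. The moduli space has nine dimensions, which correspond to the nine products of a left and a right Cartan current. The proof that there are no further branches uses no supersymmetry of the deformed vacua. It follows from the inequality \eqref{eq:key}, which also bounds the central charge of every NS-NS vacuum of the truncation.

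These results have three limitations. Firstly, we have not proved the global bound $c\leq c_0$ for vacua with R-R flux. We have shown only that such vacua are disconnected from $\fM$. By \eqref{eq:RRbound}, a counterexample would need $Y|F|_M^2<0$. Secondly, completeness refers to the truncation. The 10-dimensional theory has moduli outside it, such as the R-R axion discussed in \cite{GMMS}. Thirdly, our stability criterion concerns linear perturbations of supergravity, and does not cover winding strings, loop corrections or non-perturbative decays.

\appendix

\section{Proof of the inequality}\label{app:ineq}

Set $\lambda_i=\tanh(T_i/2)\in[0,1)$, $p=\lambda_1\lambda_2\lambda_3$ and $\Pi=\prod_i(1-\lambda_i^2)$. In sums over $i$, the indices $j$ and $k$ denote the other two values. Eq.~\eqref{eq:w} becomes $w_\pm=A\pm B$, with
\begin{equation}
A=\frac4\Pi\Big(\sum_i\lambda_j^2\lambda_k^2-p^2\Big)\,,\qquad B=\frac{8p}\Pi\,.
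\end{equation}
With $g_i=(2+\lambda_i)/3$, the vector field \eqref{eq:Y} acts as
\begin{equation}
Y\lambda_i=\tfrac12\,g_i\lambda_i(1-\lambda_i^2)\,,\qquad Y\log\Pi=-\sum_ig_i\lambda_i^2\,.
\end{equation}
It follows that
\begin{equation}\label{eq:YA}
\begin{aligned}
\frac\Pi4\,(Y-1)A&=\sum_i\lambda_j^2\lambda_k^2\,(g_j+g_k-1)+p^2=\frac13\sum_i\lambda_j^2\lambda_k^2\,(1+\lambda_j+\lambda_k)+p^2\,,\\
\frac\Pi4\,(Y-1)B&=p\,\Big(\sum_ig_i(1+\lambda_i^2)-2\Big)=\frac p3\sum_i\lambda_i(1+\lambda_i)^2\,.
\end{aligned}
\end{equation}
Both lines are non-negative, and the first vanishes only if at most one $\lambda_i$ is non-zero. This proves the claim for $w_+$.

For $w_-$, the difference of the two lines can be written as
\begin{equation}\label{eq:schur}
\frac{3\Pi}2\,(Y-1)w_-=\sum_is_i\,(\lambda_j-\lambda_k)^2\,,\qquad s_i=\lambda_i^2+2\lambda_i^3-p\,(\lambda_1+\lambda_2+\lambda_3)\,.
\end{equation}
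One checks this separately in degrees 4, 5 and 6, using $\sum_i\lambda_i^3-3p=\frac12(\lambda_1+\lambda_2+\lambda_3)\sum_i(\lambda_j-\lambda_k)^2$ for the last.

We now argue as in the usual proof of Schur's inequality. Order the variables as $\lambda_1\geq\lambda_2\geq\lambda_3$, so that $s_1\geq s_2\geq s_3$. If $\lambda_2=0$, we are in case (i) and \eqref{eq:schur} vanishes. If $\lambda_2>0$, then
\begin{equation}
s_2+s_3=(\lambda_2-\lambda_3)^2(1+2\lambda_2+2\lambda_3)+2\lambda_2\lambda_3(1-\lambda_1)(1+\lambda_1+\lambda_2+\lambda_3)>0\,,
\end{equation}
and hence $s_1\geq s_2>0$. Since $(\lambda_1-\lambda_3)^2\geq(\lambda_1-\lambda_2)^2$, we obtain
\begin{equation}
\sum_is_i\,(\lambda_j-\lambda_k)^2\geq s_1(\lambda_2-\lambda_3)^2+(s_2+s_3)(\lambda_1-\lambda_2)^2\geq0\,.
\end{equation}
Equality requires $\lambda_1=\lambda_2=\lambda_3=\lambda>0$, where
\begin{equation}
w_-=-\frac{4\lambda^3(2+\lambda)}{(1-\lambda)(1+\lambda)^3}<0\,.
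\end{equation}
This is case (ii), and completes the proof of \eqref{eq:ineq}.

\section{The R-R mass operator}\label{app:RR}

Let $M$ be of Cartan type. The four operators $J_\beta=\Gamma(e^1_\beta)\Gamma(e^2_\beta)$ square to $-1$. They commute with each other and with $\Gamma(v)$ for $v\in\mathfrak{t}_\rL\oplus\mathfrak{t}_\rR$. They generate the torus that fixes $M$, so their joint eigenspaces in the complexified spinor space are mutually orthogonal and preserved by $DS_M$. On the eigenspace $J_\beta=i\epsilon_\beta$, with $\epsilon_\beta=\pm1$, eq.~\eqref{eq:D} reduces to
\begin{equation}
D=\frac i2\,\Gamma(u)\,,\qquad u=\sum_\beta\epsilon_\beta f_\beta\,e^3_\beta\,,\qquad\eta(u,u)=0\,,\qquad u^Tu=2\,.
\end{equation}
The adjoint with respect to $|\cdot|_M$ is $\Gamma(u)^\dagger=\Gamma(\eta Mu)$. Therefore $D^2=0$ and $DD^\dagger+D^\dagger D=\frac12u^TMu$. The operator $DS_M$ is self-adjoint and has the same singular values as $D$. It thus has rank 32, and its non-zero eigenvalues on this eigenspace obey
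\begin{equation}\label{eq:x}
x^2=\tfrac12\,u^TMu\,.
\end{equation}
At $M=1$ we have $x=\pm1$. There, the trace of $DS_M$ is linear in $f$ and invariant under ${\rm Spin}(7)\times{\rm Spin}(7)$. It vanishes because the $\mathbf{364}$ contains no singlet of this group, so each sign occurs 16 times.

Now let $DS_MF=xF$ with $x\neq0$. For a variation of $M$, first-order perturbation theory gives
\begin{equation}\label{eq:HF}
\delta x\;|F|_M^2=\langle S_MF,\,D\,\delta S_M\,F\rangle=x\,\langle\delta S_M\,F,F\rangle=x\;\delta|F|_M^2\,.
\end{equation}
Along variations of Cartan type, eq.~\eqref{eq:x} shows that eigenvalues do not split within a joint eigenspace of the $J_\beta$. Hence \eqref{eq:HF} holds for each component of $F$ in such an eigenspace. The vector field $Y$ is a variation of this type, because $\varphi(0)=0$.

Finally, $1-e^{-T}=2\lambda/(1+\lambda)$ and $\lambda\,[(2+|\lambda|)(1+\lambda)-2]\geq0$ for $-1<\lambda<1$. Together these give $\varphi(T)e^T\geq\frac13(e^T-1)$ for all real $T$, which is the matrix inequality
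\begin{equation}
YM=M\varphi(\tau)\geq\tfrac13(M-1)\,.
\end{equation}
For each component of $F$, we conclude that
\begin{equation}
\frac{Y|F|_M^2}{|F|_M^2}=\frac12\,\frac{u^T(YM)\,u}{u^TMu}\geq\frac16\left(1-\frac1{x^2}\right).
\end{equation}
The components remain orthogonal along $Y$, so summing over them proves \eqref{eq:YF}.

\begin{thebibliography}{99}
\bibitem{EGM} C.~Eloy, M.~Galli and E.~Malek, \emph{Adding fluxes to consistent truncations: IIB supergravity on ${\rm AdS}_3\times S^3\times S^3\times S^1$}, arXiv:2306.12487.
\bibitem{HS} O.~Hohm and H.~Samtleben, \emph{Effective actions for massive Kaluza-Klein states on ${\rm AdS}_3\times S^3\times S^3$}, JHEP \textbf{05} (2005) 027, hep-th/0503088.
\bibitem{EL2} C.~Eloy and G.~Larios, \emph{Charting the conformal manifold of holographic CFT$_2$'s}, SciPost Phys.\ \textbf{17} (2024) 123, arXiv:2405.17542.
\bibitem{EL1} C.~Eloy and G.~Larios, \emph{On non-supersymmetric stable marginal deformations in AdS$_3$/CFT$_2$}, arXiv:2309.03261.
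\bibitem{DEL} B.~Duboeuf, C.~Eloy and G.~Larios, \emph{Machine learning the conformal manifold of holographic CFT$_2$'s}, arXiv:2511.02981.
\bibitem{EG} C.~Eloy and M.~Galli, \emph{Worldsheet perspective on non-supersymmetric AdS$_3$ vacua}, arXiv:2612.23298.
\bibitem{CS} S.~Chaudhuri and J.~A.~Schwartz, \emph{A criterion for integrably marginal operators}, Phys.\ Lett.\ B \textbf{219} (1989) 291.
\bibitem{HassanSen} S.~F.~Hassan and A.~Sen, \emph{Marginal deformations of WZNW and coset models from $O(d,d)$ transformation}, hep-th/9210121.
\bibitem{GK} A.~Giveon and E.~Kiritsis, \emph{Axial-vector duality as a gauge symmetry and topology change in string theory}, hep-th/9303016.
\bibitem{FR} S.~F\"orste and D.~Roggenkamp, \emph{Current-current deformations of conformal field theories, and WZW models}, hep-th/0304234.
\bibitem{HKZ} O.~Hohm, S.~K.~Kwak and B.~Zwiebach, \emph{Double field theory of type II strings}, arXiv:1107.0008.
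\bibitem{GMNP} D.~Geissb\"uhler, D.~Marqu\'es, C.~N\'u\~nez and V.~Penas, \emph{Exploring double field theory}, arXiv:1304.1472.
\bibitem{SV} P.~\v{S}evera and F.~Valach, \emph{Courant algebroids, Poisson-Lie T-duality, and type II supergravities}, arXiv:1810.07763.
\bibitem{SSS} E.~Sagkrioti, K.~Sfetsos and K.~Siampos, \emph{Weyl anomaly and the $C$-function in $\lambda$-deformed CFTs}, arXiv:1810.04189.
\bibitem{Loj} S.~{\L}ojasiewicz, \emph{Ensembles semi-analytiques}, IHES lecture notes (1965).
\bibitem{GS} G.~Georgiou and K.~Sfetsos, \emph{Integrable flows between exact CFTs}, JHEP \textbf{11} (2017) 078, arXiv:1707.05149.
\bibitem{Klimcik} C.~Klim\v{c}\'{\i}k, \emph{$\eta$ and $\lambda$ deformations as ${\cal E}$-models}, arXiv:1508.05832.
\bibitem{EGGL} L.~Eberhardt, M.~R.~Gaberdiel, R.~Gopakumar and W.~Li, \emph{BPS spectrum on ${\rm AdS}_3\times S^3\times S^3\times S^1$}, arXiv:1701.03552.
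\bibitem{MNS} E.~Malek, H.~Nicolai and H.~Samtleben, \emph{Tachyonic Kaluza-Klein modes and the AdS swampland conjecture}, arXiv:2005.07713.
\bibitem{GMMS} S.~Gukov, E.~Martinec, G.~Moore and A.~Strominger, \emph{The search for a holographic dual to ${\rm AdS}_3\times S^3\times S^3\times S^1$}, hep-th/0403090.
\end{thebibliography}

\end{document}
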